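\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{num}[thm]{}

\def\Aa{{\mathcal A}}
\def\Ww{{\mathcal W}}
\def\Tr{{\rm Tr}}
\def\Gal{{\rm Gal}}

\begin{document}

\title[Fixed-point-free elements in $p$-groups]{Cameron's conjecture on fixed-point-free elements at the primes two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron conjectured that a finite permutation $p$-group with $m$ orbits has a fixed-point-free element as soon as all its orbits are long enough in terms of $p$ and $m$. Crestani and Spiga disproved this for $p \ge 5$. We disprove it for $p=2$ and $p=3$, by a construction which works for every prime.

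For odd $p$ the conjectured statement holds exactly when $m \le p+1$. For $p=2$ it holds when $m \le 3$ and fails when $m \ge 8$. As an application, the analogue of Isbell's conjecture for groups with two orbits is false at every prime.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about finite permutation $p$-groups with a few long orbits in which every element fixes a point.

A permutation without fixed points is called a derangement. By a theorem of Jordan, a finite transitive group of degree at least two contains a derangement. Fein, Kantor and Schacher \cite{fks} showed that it contains one of prime power order, but their theorem does not say which prime occurs. Isbell's conjecture predicts that a transitive group of degree $p^a b$, with $b$ prime to $p$, has a derangement of $p$-power order once $a$ is large in terms of $p$ and $b$. Isbell \cite{isbell} was led to the case $p=2$ by a question on fair games. Some small values of $b$ were treated by Cameron, Frankl and Kantor \cite{cfk} and by Bereczky \cite{ber}.

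A Sylow $p$-subgroup of such a group has at most $b$ orbits, each of length at least $p^a$. Cameron conjectured that this alone forces a derangement; see \cite{cam} and the account in \cite[Chapter 1]{bg}. That is, a $p$-group with $m$ orbits should contain a derangement whenever all its orbits are sufficiently long in terms of $p$ and $m$. Crestani and Spiga \cite{cs} gave counterexamples for $p \ge 5$. To our knowledge the conjecture has remained open for $p=3$ and for $p=2$, the prime in Isbell's original question.

Our main result, Theorem \ref{main}, settles both cases. For every $k$ there is a $2$-group without derangements which has eight orbits of length $2^k$. For every odd $p$ there is a $p$-group without derangements which has $p+2$ orbits of length $p^k$.

The groups are finite quotients of the group of principal units in a division algebra of prime degree $\ell \ne p$ over a local field of characteristic $p$. The point stabilizers come from the maximal subfields, which fall into finitely many conjugacy classes. We take $\ell=2$ for odd $p$ and $\ell=3$ for $p=2$. The plan of obtaining all the examples for a given prime as quotients of one pro-$p$ group goes back to \cite{cs}. The commutator calculation and the successive approximation which we use are standard for local division algebras; compare Riehm \cite{riehm}. We carry them out in a finite ring, so no theory of local fields is needed.

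Our second result, Theorem \ref{threshold}, shows that the number $p+2$ cannot be lowered. For odd $p$ it therefore determines all $m$ for which Cameron's statement is true. Finally, Theorem \ref{two} shows that all the orbits but one in our examples can be fused by automorphisms of order prime to $p$. This gives groups with two orbits, both of length divisible by an arbitrarily high power of $p$ and with bounded $p'$-part, in which every $p$-element has a fixed point.

We do not settle Isbell's conjecture itself. For $p=2$ we also leave open the values $4 \le m \le 7$.

\subsection*{Outline of the paper}
Section 2 restates the problem in terms of coverings by conjugates of subgroups. The examples are constructed in Section 3. Groups with at most $p+1$ orbits are treated in Section 4, and Section 5 contains the application to groups with two orbits.

\section{Recollections on derangements and coverings}

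All groups are finite and $p$ is a prime. We write $F$ for the field with $p$ elements.

\begin{defn}\label{cpm}
For $m \ge 1$, let $C(p,m)$ be the following statement. There is an integer $k$ such that every permutation $p$-group with exactly $m$ orbits, each of length at least $p^k$, contains a derangement.
\end{defn}

Cameron's conjecture for the prime $p$ asserts $C(p,m)$ for all $m$.

\begin{defn}
A family $(U_i\;; i \in I)$ of subgroups of a group $P$ is a {\it normal covering} of $P$ if every element of $P$ is conjugate in $P$ to an element of some $U_i$.
\end{defn}

\begin{num}\label{dictionary}
An element of $P$ fixes a point of $P/U$ if and only if it is conjugate to an element of $U$. Hence $(U_i\;; i \in I)$ is a normal covering if and only if the permutation group induced by $P$ on the disjoint union of the sets $P/U_i$ has no derangement.
\end{num}

\begin{num}\label{resize}
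A normal covering remains one if a member is repeated or replaced by a larger subgroup. In a $p$-group, a subgroup of index at least $p^k$ lies in a subgroup of index exactly $p^k$. So if a $p$-group has a normal covering by $m$ subgroups of index at least $p^k$, then for each $m' \ge m$ it has one by $m'$ subgroups of index exactly $p^k$.
\end{num}

\section{Coverings from skew polynomial rings}

In this section we construct arbitrarily large $p$-groups with a normal covering by a fixed number of abelian subgroups of large index.

\begin{hyp}\label{ring}
Let $\ell$ be a prime different from $p$. Let $K$ be the field with $p^{\ell}$ elements and let $\sigma(a)=a^p$ be its Frobenius automorphism. Set
$$b=|K^{\times}:F^{\times}|=\frac{p^{\ell}-1}{p-1}.$$
Let $\Aa=\bigoplus_{i \ge 0}Kt^i$ be the skew polynomial ring, graded by the powers of $t$, with multiplication
$$(at^i)(dt^j)=a\sigma^i(d)t^{i+j} \qquad (a,d \in K).$$
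For ring elements $z$ and $w$ we write $[z,w]=zw-wz$.
\end{hyp}

\subsection*{Commutative subrings}

\begin{num}\label{subrings}
The subring $Z=F[t^{\ell}]$ is central in $\Aa$. Define
$$\Aa_0=K[t^{\ell}], \qquad \Aa_c=F[ct] \quad (c \in K^{\times}).$$
These are commutative graded subrings. We have
\begin{equation}\label{power}
(ct)^i=c^{(p^i-1)/(p-1)}\,t^i .
\end{equation}
In particular $(ct)^{\ell}=c^bt^{\ell}$ with $c^b \in F^{\times}$, so each of these subrings contains $Z$. The ring $\Aa_c$ depends only on the coset $cF^{\times}$. Let $I$ consist of $0$ and of a set of representatives for $K^{\times}/F^{\times}$ which includes $1$. Thus $|I|=b+1$.
\end{num}

\begin{lem}\label{leading}
Assume \ref{ring}. Let $z=at^v$, with $v \ge 1$, be a homogeneous element which does not lie in $Z$. Then there is $j \in I$ such that $z \in \Aa_j$ and
$$Kt^{v+i}=(\Aa_j \cap Kt^{v+i})+[z,Kt^i] \qquad \text{for all } i \ge 1.$$
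\end{lem}

\begin{proof}
Since $\ell$ is prime, $\sigma^i$ generates $\Gal(K/F)$ whenever $\ell$ does not divide $i$.

Suppose first that $\ell$ divides $v$. Then $z \in \Aa_0$ and $a \notin F$. We take $j=0$. If $\ell$ divides $i$ then $Kt^{v+i} \subseteq \Aa_0$. Otherwise $\sigma^i(a) \ne a$, and the formula
$$[z,dt^i]=(a-\sigma^i(a))\,d\,t^{v+i}$$
shows that $[z,Kt^i]=Kt^{v+i}$.

Now suppose that $\ell$ does not divide $v$. Then $\gcd(p^v-1,p^{\ell}-1)=p-1$, so $(p^v-1)/(p-1)$ is prime to $b$. Raising to this power therefore permutes the group $K^{\times}/F^{\times}$. By \eqref{power} there are a nonzero $j \in I$ and $\lambda \in F^{\times}$ such that $z=\lambda s^v$, where $s=jt$. So $z \in \Aa_j$.

We have $sd=\sigma(d)s$ for $d \in K$. Also $Kt^i=Ks^i$ and $\Aa_j \cap Kt^i=Fs^i$ for all $i$. Therefore
$$[z,ds^i]=\lambda(\sigma^v(d)-d)\,s^{v+i}.$$
The $F$-linear map $\sigma^v-1$ on $K$ has kernel $F$, so its image is a hyperplane. This hyperplane consists of elements of trace zero. It does not contain $1$, because $\Tr_{K/F}(1)=\ell \ne 0$ in $F$. Hence $K=F+(\sigma^v-1)K$, which gives the required equality.
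\end{proof}

\subsection*{The groups}

\begin{ntn}\label{groups}
Let $n$ be a positive multiple of $\ell$. Let $R=\Aa/t^{n+1}\Aa$, identified additively with $\bigoplus_{i=0}^{n}Kt^i$, and let $J=tR$. For $j \in K$ let $R_j$ be the image of $\Aa_j$ in $R$. Set
$$P=1+J, \qquad U_j=P \cap R_j .$$
As $J$ is a nilpotent ideal, $P$ is a group of order $p^{\ell n}$. Each $U_j$ is closed under multiplication, so it is an abelian subgroup of $P$.

For $j \ne 0$ the space $R_j \cap J$ has $n$ homogeneous components of dimension one over $F$. For $j=0$ it has $n/\ell$ components of dimension $\ell$. In both cases $|U_j|=p^n$, and so
$$|P:U_j|=p^{(\ell-1)n}.$$
\end{ntn}

\begin{prop}\label{cover}
With the notation of \ref{groups}, the family $(U_j\;; j \in I)$ is a normal covering of $P$.
\end{prop}

\begin{proof}
Let $x=1+x_1+\cdots+x_n \in P$, with $x_i \in Kt^i$.

{\it Step 1}: the choice of $j$.\\
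If every $x_i$ lies in $Z$ then $x \in U_0$. Otherwise let $v$ be the least index with $x_v \notin Z$. Set $z=x_v$ and $y=1+x_1+\cdots+x_{v-1}$. Then $y$ is central in $R$ and
$$x \equiv y+z \pmod{J^{v+1}}.$$
Let $j \in I$ be given by Lemma \ref{leading} for $z$. Since $Z \subseteq \Aa_j$, the components of $x$ of degree at most $v$ lie in $R_j$.

{\it Step 2}: correcting one component.\\
Let $v \le r<n$. Suppose that $x'$ is a $P$-conjugate of $x$ such that $x' \equiv y+z \pmod{J^{v+1}}$ and such that all components of $x'$ of degree at most $r$ lie in $R_j$. Set $i=r+1-v \ge 1$. For $w \in Kt^i$ the element $g=1+w$ lies in $P$, and
$$g^{-1}x'g=x'+g^{-1}[x',w].$$
As $y$ is central, $[x',w] \equiv [z,w] \pmod{J^{r+2}}$. Since $[z,w] \in Kt^{r+1}$ and $g^{-1} \in 1+J$, we obtain
$$g^{-1}x'g \equiv x'+[z,w] \pmod{J^{r+2}}.$$
Thus conjugation by $g$ does not change the components of degree at most $r$, and it adds $[z,w]$ to the component of degree $r+1$. By Lemma \ref{leading} we can choose $w$ so that the new component of degree $r+1$ lies in $R_j$.

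Starting from $x$ and applying {\it Step 2} for $r=v,\ldots,n-1$, we reach a conjugate of $x$ in $P \cap R_j=U_j$.
\end{proof}

It remains to choose $\ell$ as small as possible.

\begin{thm}\label{main}
Let $p$ be a prime. Suppose that $m \ge p+2$ if $p$ is odd, and that $m \ge 8$ if $p=2$. Then for every $k \ge 1$ there is a permutation $p$-group without derangements which has exactly $m$ orbits, each of length $p^k$. In particular $C(p,m)$ is false, and Cameron's conjecture fails at every prime.
\end{thm}

\begin{proof}
If $p$ is odd take $\ell=2$, so that $|I|=p+2$. If $p=2$ take $\ell=3$, so that $|I|=8$. Let $n \ge k$ be a multiple of $\ell$. By \ref{groups} and Proposition \ref{cover}, the group $P$ has a normal covering by $|I|$ subgroups of index at least $p^k$. Now apply \ref{resize} and \ref{dictionary}.
\end{proof}

\begin{rem}
The condition $\ell \ne p$ was used only at the end of the proof of Lemma \ref{leading}, where it gave $\Tr_{K/F}(1) \ne 0$. That lemma is false for $\ell=p=2$. This is the reason for taking a cubic extension at the prime two.
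\end{rem}

\section{Groups with few orbits}

We now show that $p+1$ orbits do not suffice. The corresponding results for transitive groups of degree $p^a(p+1)$ are due to \cite{cfk} for $p=2$ and to \cite{ber} for odd $p$. We claim no novelty for the method in this section, and give a proof because we need the statement for arbitrary $p$-groups.

\begin{lem}\label{maximal}
Let a $p$-group $P$ be the union of maximal subgroups $M_1,\ldots,M_m$, with $m \le p+1$. Then $m=p+1$, and there is a normal subgroup $N$ of index $p^2$ such that $M_i \cap M_j=N$ for all $i \ne j$.
\end{lem}

\begin{proof}
The set $M_i \setminus M_1$ is empty if $M_i=M_1$, and it has $|P|(p-1)/p^2$ elements otherwise. The $m-1$ sets $M_i \setminus M_1$ with $i>1$ cover $P \setminus M_1$, which has $|P|(p-1)/p$ elements. Hence $m-1=p$, and these sets are nonempty and pairwise disjoint.

So the $M_i$ are distinct, and $M_i \cap M_j \le M_1$ for distinct $i,j>1$. Any two distinct maximal subgroups meet in a subgroup of index $p^2$. It follows that $M_i \cap M_j=M_1 \cap M_i=M_1 \cap M_j$, which proves the lemma.
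\end{proof}

\begin{prop}\label{few}
A permutation $p$-group with at most $p+1$ orbits, each of length at least $p^2$, contains a derangement.
\end{prop}

\begin{proof}
Suppose that $P$ is a counterexample. By \ref{dictionary} and \ref{resize} it has a normal covering $(U_1,\ldots,U_m)$ with $m \le p+1$ and $|P:U_i|=p^2$. Choose maximal subgroups $M_i \ge U_i$. They are normal, so their union is $P$. Let $N$ be as in Lemma \ref{maximal}. An element of $M_i \setminus N$ lies in no other $M_j$, so it is conjugate to an element of $U_i$.

In the first two steps we fix $i$ and write $M=M_i$ and $U=U_i$.

{\it Step 1}: elements of $M$ as polynomials.\\
Let $\lambda:M \rightarrow (F,+)$ be a homomorphism with kernel $U$, and choose $y \in P \setminus M$. For $x \in M$ define a function $f_x:F \rightarrow F$ by
$$f_x(r)=\lambda(y^rxy^{-r}).$$
This depends only on $r$ modulo $p$, because $y^p \in M$ and $\lambda$ is invariant under conjugation by $M$. By the same invariance, $x$ is $P$-conjugate to an element of $U$ if and only if $f_x$ has a zero. The map $f:x \mapsto f_x$ is a homomorphism, and $f_{yxy^{-1}}(r)=f_x(r+1)$.

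Identify functions on $F$ with polynomials of degree less than $p$. For $0 \le d \le p$ let $L_d$ be the space of those of degree less than $d$. Taking the difference $h(r+1)-h(r)$ lowers the degree of a nonconstant polynomial $h$ by exactly one. Hence the $L_d$ are the only translation invariant subspaces. Since $M$ and $N$ are normal in $P$ and $|M:N|=p$, we have $f(M)=L_d$ with $d \ge 1$, and $f(N)$ is $L_d$ or $L_{d-1}$.

{\it Step 2}: $f(M)=L_2$ and $f(N)=L_1$.\\
If $f(N)=L_d$ then every coset of $N$ in $M$ maps onto $L_d$. Some $x \in M \setminus N$ would then have $f_x=1$, although $f_x$ must have a zero. So $f(N)=L_{d-1}$.

Every polynomial of degree exactly $d-1$ is now of the form $f_x$ with $x \in M \setminus N$, and so it has a zero in $F$. Nonzero constants have no zero, and neither do irreducible polynomials of degree at least two. Therefore $d-1=1$.

{\it Step 3}: a commutator gives a contradiction.\\
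Let $D_i$ be the kernel of the map $f$ attached to $i$. It is the intersection of the conjugates of $U_i$, so it is normal in $P$. By {\it Step 2} we have $N=f^{-1}(L_1)$. Thus $D_i \le N$, and $N/D_i$ is a normal subgroup of order $p$ in $P/D_i$, hence central. The group $P/D_i$ is not abelian, since conjugation by $y$ acts nontrivially on $M_i/D_i \simeq L_2$.

Choose $g$ and $h$ which generate $P$ modulo $N$, and set $u=g^{-1}h^{-1}gh$. Then $u \in N$, because $P/N$ has order $p^2$. If $u \in D_i$ then $P/D_i$ is generated by two commuting elements and a central subgroup, which is impossible. So for every $i$ the function $f_u$ is a nonzero constant. By {\it Step 1}, the element $u$ is not conjugate into any $U_i$. This contradicts the covering property.
\end{proof}

Combining Theorem \ref{main} and Proposition \ref{few}, we obtain the following.

\begin{thm}\label{threshold}
Let $p$ be a prime and let $m \ge 1$.
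\begin{enumerate}
\item[{\rm (i).}] If $p$ is odd, then $C(p,m)$ holds if and only if $m \le p+1$.
\item[{\rm (ii).}] The statement $C(2,m)$ holds for $m \le 3$ and fails for $m \ge 8$.
\end{enumerate}
For $m \le p+1$ one can take $k=2$ in Definition \ref{cpm}. \qed
\end{thm}

\begin{rem}
When $m=p+1$ the value $k=2$ is the least possible. Indeed, the elementary abelian group of order $p^2$ is the union of its $p+1$ subgroups of index $p$.
\end{rem}

\section{An application: groups with two orbits}

The subgroups $U_c$ with $c \ne 0$ are permuted transitively by a group of automorphisms of $P$ of order prime to $p$. We use this to show that transitivity in Isbell's conjecture cannot be weakened to the assumption of two orbits.

\begin{num}\label{auto}
Keep the notation of \ref{ring} and \ref{groups}. For $c \in K^{\times}$ we have $(ct)a=\sigma(a)(ct)$ for all $a \in K$. Hence
$$\alpha_c:at^i \mapsto a(ct)^i$$
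is a graded ring automorphism of $\Aa$, and $\alpha_c\alpha_d=\alpha_{cd}$. In this way $K^{\times}$ acts on $P$. We have $\alpha_c(U_0)=U_0$, and $\alpha_c(U_d)=U_{cd}$ for $d \ne 0$. In particular $F^{\times}$ normalizes $U_1$.
\end{num}

\begin{thm}\label{two}
Let $p$ be a prime. Set $b=p+1$ if $p$ is odd and $b=7$ if $p=2$. For infinitely many $a$ there is a soluble permutation group with exactly two orbits, of lengths $p^a$ and $p^ab$, in which every element of $p$-power order has a fixed point.
\end{thm}

\begin{proof}
Take $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$, so that $b$ is as in \ref{ring}. Let $n$ be any positive multiple of $\ell$ and set $a=(\ell-1)n$. Using \ref{auto}, form the soluble group $G=P \rtimes K^{\times}$ and its subgroups
$$H_0=U_0 \rtimes K^{\times}, \qquad H_1=U_1 \rtimes F^{\times}.$$
By \ref{groups} we have $|G:H_0|=p^a$ and $|G:H_1|=p^ab$.

Every $p$-element of $G$ lies in the normal Sylow $p$-subgroup $P$. By Proposition \ref{cover} it is conjugate into some $U_j$, and by \ref{auto} it is then $G$-conjugate into $U_0$ or $U_1$. So it fixes a point of the disjoint union of $G/H_0$ and $G/H_1$. The permutation group induced by $G$ on this union has the stated properties, since its $p$-elements are images of $p$-elements of $G$.
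\end{proof}

For $p=2$ this can be stated in Isbell's original terms. A {\it strong simple game} on a finite set $\Omega$ is a family of subsets which is closed under taking supersets and which contains exactly one member of each complementary pair. The passage from groups to games in the next proof is Isbell's \cite{isbell}.

\begin{cor}
For every positive multiple $a$ of $6$, there is a strong simple game which is invariant under a permutation group with exactly two orbits, of lengths $2^a$ and $7 \cdot 2^a$.
\end{cor}

\begin{proof}
Let $G$ act on $\Omega$ as in the proof of Theorem \ref{two}, with $p=2$ and $n=a/2$. Suppose that $g \in G$ maps some subset to its complement. Then so does every odd power of $g$. One of these powers is a $2$-element, and it has no fixed point, which is impossible.

Hence complementation pairs the $G$-orbits on subsets of size $|\Omega|/2$ and fixes none of them. Choose one orbit from each pair. Let $\Ww$ consist of the members of the chosen orbits together with all subsets of size greater than $|\Omega|/2$. Then $\Ww$ is a $G$-invariant strong simple game.
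\end{proof}

\end{document}
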